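\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{\mathcal{E}}
\def\Hk{\mathcal{H}}
\def\Id{\mathcal{I}}
\def\F{\mathcal{F}}
\def\C{\mathbb{C}}
\def\Sch{\mathfrak{S}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\row{{\rm row}}
\def\col{{\rm col}}

\title{Schur times Schubert via connected monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros, Panova and Postnikov showed that a Schur polynomial, evaluated at the Dunkl elements, has a nonnegative expansion in the Fomin-Kirillov algebra when its shape is a hook or a hook plus a box. We prove this by a short induction, in which each step either splits the set of indices or removes a row or a column from the shape. We also recover their explicit expansion for hooks, and we prove the quantum versions of both statements.
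\end{abstract}

\maketitle

\section{Brief Introduction}

The structure constants of the Schubert polynomials are nonnegative for geometric reasons, and it is a long-standing problem to explain this combinatorially. Fomin and Kirillov \cite{FK} proposed an explanation. They conjectured that every Schubert polynomial, evaluated at the Dunkl elements of a certain quadratic algebra $\E_n$, is a nonnegative combination of monomials. Postnikov \cite{P} proved this for the Schur polynomials of rows and columns. M\'esz\'aros, Panova and Postnikov \cite{MPP} extended it to hooks and to hooks plus a box.

The proof in \cite{MPP} starts from Postnikov's Pieri formula, expands hooks by counting labeled forests, and then treats the extra box by estimating binomial coefficients in four cases. The proof given here handles all of these shapes at once and needs none of those steps. It rests on a dichotomy for a shape $\la$ in the $k\times(n-k)$ rectangle. If $\la$ has fewer than $n-1$ boxes, then no monomial of degree $|\la|$ connects all $n$ indices, and the problem splits into smaller ones. Otherwise $\la$ contains a full row or column of the rectangle, and the evaluation factors.

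The quantum case needs an additional argument, because identities among Schubert polynomials acquire correction terms when they are quantized. Benedetti, Bergeron, Colmenarejo, Saliola and Sottile \cite{BBCSS} have pointed out that the proof of the quantum hook formula in \cite{MPP} is not valid. They established a hook rule in the quantum cohomology ring itself, through a detailed study of the quantum Bruhat order. We prove the quantum statements in the algebra $\E_n^q$, for hooks and for hooks plus a box. We know of no earlier complete proof of them.

Several of our ingredients have precedents. The two gradings of $\E_n$ that we use are standard, see \cite[Section 2]{BLM}. Lemma \ref{lem:split} is an analogue of an identity of Bergeron and Sottile \cite{BS} for disjoint products of permutations. Restriction to subsets of the indices, the vanishing of shapes that do not fit the rectangle, and the idea of reaching a hook plus a box through multiplication by $s_{(1)}$ all appear in \cite{MPP}. The observation that a connectedness condition forces a hook to span the rectangle is used for chains in the Bruhat order in \cite[Section 2]{BBCSS}, which builds on Sottile's hook rule \cite{S}.

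The paper is arranged as follows. Section \ref{sec:back} contains the definitions, the statements, and the results that we quote. Section \ref{sec:main} is the whole proof of the main theorem. In Section \ref{sec:hooks} we derive the explicit expansion for hooks, classical and quantum together. Section \ref{sec:box} completes the quantum case.

\section{Background and definitions}
\label{sec:back}

\subsection{The nonnegativity conjecture}

Let $[n]=\{1,\dots,n\}$, where $n\ge1$. The \emph{Fomin-Kirillov algebra} $\E_n$ is the $\C$-algebra with generators $x_{ij}=-x_{ji}$, for $i\neq j$ in $[n]$, and relations
\begin{equation}\label{eq:rel}
x_{ij}^2=0,\qquad x_{ij}x_{jl}=x_{il}x_{ij}+x_{jl}x_{il},\qquad x_{ij}x_{lm}=x_{lm}x_{ij},
\end{equation}
where different letters stand for different indices. The \emph{Dunkl elements} are $\theta_i=\sum_{j\neq i}x_{ij}$. Let $\Id\subset\C[x_1,\dots,x_n]$ be the ideal generated by the symmetric polynomials without constant term. We use two basic facts from \cite[Lemma 5.1 and Theorem 7.1]{FK}: \emph{the $\theta_i$ commute, and $f(\theta)=f(\theta_1,\dots,\theta_n)$ is zero for all $f\in\Id$.}

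\begin{conjecture}[{\cite[Conjecture 8.1]{FK}}]
For every $w\in S_n$, the evaluation $\Sch_w(\theta)$ of the Schubert polynomial lies in the cone $\E_n^+$ spanned by the monomials in the $x_{ij}$ with $i<j$.
\end{conjecture}

Fix $0\le k\le n$, and put $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$. We write $x_A$ for the list of variables indexed by a set $A$, and $s_\la$ for the Schur polynomial $s_\la(x_I)$. A partition $\la$ \emph{fits} if $\ell(\la)\le k$ and $\la_1\le n-k$, where $\ell(\la)$ is the number of parts. The Schubert polynomials of the Grassmannian permutations in $S_n$ with descent at $k$ are the $s_\la$ for nonempty $\la$ that fit.

Call a word in the generators $x_{ij}$ with $i\in I$ and $j\in J$ a \emph{positive monomial}. We write $f\ge g$ if $f-g$ is a sum, possibly empty, of positive monomials. In particular $f\ge0$ implies $f\in\E_n^+$.

\subsection{Results}

Let $\Hk$ consist of the empty partition, the hooks, and the hooks with a box added in position $(2,2)$. The main theorem, due to M\'esz\'aros, Panova and Postnikov \cite[Theorem 2]{MPP}, is the following.

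\begin{theorem}\label{thm:main}
If $\la\in\Hk$, then $s_\la(\theta)\ge0$ in $\E_n$.
\end{theorem}

The proof uses only two properties of $\Hk$. It is closed under passing to a smaller Young diagram, and
\begin{equation}\label{eq:size}
|\la|\le \ell(\la)+\la_1\qquad\text{for all }\la\in\Hk.
\end{equation}
The explicit expansion for hooks is \textbf{Theorem \ref{thm:hooks}}, and the quantum version of Theorem \ref{thm:main} is \textbf{Theorem \ref{thm:quantum}}.

\subsection{Quantum cohomology}
\label{sec:qback}

This subsection is not needed for Section \ref{sec:main}.

The algebra $\E_n^q$ is defined like $\E_n$, except that the squares $q_i=x_{i,i+1}^2$ are required to be central rather than zero. Its Dunkl elements again commute. It acts on the quantum cohomology of the flag manifold. Each $x_{ij}$ with $i<j$ sends a Schubert class either to zero or to a Schubert class times a monomial in the $q_l$, and $\theta_i$ acts as multiplication by $x_i$ \cite{FK,P}. So a nonnegative expansion of a quantum Schubert polynomial $\Sch_w^q(\theta)$ gives a rule for Gromov-Witten invariants.

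For $A\subseteq[n]$, the \emph{quantum elementary polynomial} $E_r(x_A)$ is a sum over all collections of disjoint singletons $\{i\}\subseteq A$ and pairs $\{i,i+1\}\subseteq A$ that cover exactly $r$ elements. A collection contributes the product of $x_i$ over its singletons and $q_i$ over its pairs.

\begin{theorem}[{Pieri formula, \cite[Theorem 3.1]{P}}]\label{thm:pieri}
For $A\subseteq[n]$ and $r\ge1$ we have in $\E_n^q$
$$E_r(\theta_A)=\sum x_{a_1b_1}\cdots x_{a_rb_r},$$
summed over distinct $a_1,\dots,a_r\in A$ and over $b_1\le\dots\le b_r$ in $[n]\setminus A$. In particular $E_r(\theta_{[n]})=0$.
\end{theorem}

We abbreviate $E_r=E_r(\theta_I)$ and $H_r=(-1)^rE_r(\theta_J)$, with $H_{-1}=0$. A \emph{commutation class} is a class of words under the last relation in \eqref{eq:rel}. Thus $E_r$ is the sum of the commutation classes of positive monomials of degree $r$ with distinct first indices, and $H_r$ is the same sum with distinct second indices.

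We recall the quantization map of Fomin, Gelfand and Postnikov \cite[Section 5]{FGP}. Let $\partial_i$ be the divided difference operator in $x_i,x_{i+1}$. For $i<j$ put $D_{ij}=q_i\cdots q_{j-1}\,\partial_{(i\,j)}$, where $\partial_{(i\,j)}$ is the product of the $\partial_l$ along any reduced word of the transposition $(i\,j)$. The operators
$$X_i=x_i+\sum_{j>i}D_{ij}-\sum_{j<i}D_{ji}$$
on $\C[q][x_1,\dots,x_n]$ commute. The map $F\mapsto F(X)1$ is the identity plus terms that lower the degree in $x$. So it is bijective, and it remains so if some of the $q_i$ are set to zero. The \emph{quantization} $f^q$ of $f$ is defined by $f^q(X)1=f$. By \cite{FGP}, the quantization of $\Sch_w$ is $\Sch_w^q$, and that of $e_r(x_{[n]})$ is $E_r(x_{[n]})$. We set
$$\widehat f=f^q(\theta)\in\E_n^q.$$
The map $f\mapsto\widehat f$ is linear and preserves degree (with $\deg q_i=2$), and $\widehat f\equiv f(\theta)$ modulo the $q_i$. The next statement contains \cite[Theorem 5]{MPP}.

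\begin{theorem}\label{thm:quantum}
If $\la\in\Hk$, then $\widehat{s_\la}\ge0$ in $\E_n^q$.
\end{theorem}

\section{The nonnegativity conjecture for a hook and a hook plus a box}
\label{sec:main}

The \emph{graph} of a monomial has vertex set $[n]$ and one edge $ij$ for each letter $x_{ij}$. Its connected components form a set partition of $[n]$. All terms of a relation in \eqref{eq:rel} have the same set partition, and this stays true after the relation is multiplied by monomials. Hence each $f\in\E_n$ decomposes uniquely as $f=\sum_\pi f_\pi$, where $f_\pi$ is a combination of monomials with set partition $\pi$. Clearly $f\ge0$ if and only if $f_\pi\ge0$ for all $\pi$.

The component of the partition with one block is the \emph{connected part} $f^\circ$. A connected graph on $[n]$ has at least $n-1$ edges, so $f^\circ=0$ if $\deg f<n-1$.

For nonempty $V\subseteq[n]$, the increasing bijection $[|V|]\to V$ induces a homomorphism $\E_{|V|}\to\E_n$, written $g\mapsto g^V$. In this notation $g$ is always formed with $(|V|,|V\cap I|)$ in place of $(n,k)$, so that $g\ge0$ implies $g^V\ge0$.

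\begin{lemma}\label{lem:split}
Let $\pi$ have blocks $V_1,\dots,V_r$. There are integers $c^\la_{\mu^1,\dots,\mu^r}\ge0$ such that
$$s_\la(\theta)_\pi=\sum_{\mu^1,\dots,\mu^r\subseteq\la}c^\la_{\mu^1,\dots,\mu^r}\prod_{t=1}^r\big(s_{\mu^t}(\theta)^\circ\big)^{V_t}.$$
\end{lemma}

\begin{proof}
The Littlewood-Richardson rule \cite[I.5 and I.9]{Mac} gives such integers with
\begin{equation}\label{eq:LR}
s_\la(x_I)=\sum_{\mu^1,\dots,\mu^r\subseteq\la}c^\la_{\mu^1,\dots,\mu^r}\prod_{t=1}^r s_{\mu^t}(x_{I\cap V_t}).
\end{equation}
Let $\rho(f)$ be the sum of the $f_{\pi'}$ over all $\pi'$ that refine $\pi$. The map $\rho$ kills a monomial if one of its letters joins two blocks of $\pi$, and fixes it otherwise. So $\rho$ is an algebra homomorphism, and $\rho(\theta_i)=\sum_{j\in V_t\setminus\{i\}}x_{ij}$ for $i\in V_t$. Evaluating \eqref{eq:LR} at these elements gives
$$\rho(s_\la(\theta))=\sum c^\la_{\mu^1,\dots,\mu^r}\prod_t s_{\mu^t}(\theta)^{V_t}.$$
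Now take the $\pi$-component of both sides.
\end{proof}

\begin{lemma}\label{lem:factor}
The following hold modulo $\Id$.
\begin{enumerate}
\item[(a)] If $\la$ does not fit, then $s_\la\equiv0$.
\item[(b)] If $\ell(\la)=k$, then $s_\la\equiv s_{(1^k)}\,s_{(\la_1-1,\dots,\la_k-1)}$.
\item[(c)] If $\la_1=n-k$, then $s_\la\equiv s_{(n-k)}\,s_{(\la_2,\la_3,\dots)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\prod_{i\in[n]}(1-zx_i)\equiv1$ we get $h_r(x_I)\equiv e_r(-x_J)$. The Jacobi-Trudi identities then give $s_\la(x_I)\equiv s_{\la'}(-x_J)$, where $\la'$ is the conjugate partition. A Schur polynomial in $m$ variables vanishes if its first column is longer than $m$, and a first column of length exactly $m$ factors out. Apply this to $s_\la(x_I)$ and to $s_{\la'}(-x_J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n+|\la|$, for all $k$ at once. We have $s_\emptyset(\theta)=1$ and $s_{(1)}(\theta)=\sum_{i\in I,\,j\in J}x_{ij}$. By this and Lemma \ref{lem:factor}(a), we may assume that $|\la|\ge2$ and that $\la$ fits.

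Suppose that $|\la|<n-1$. Then $s_\la(\theta)^\circ=0$. Every other component is nonnegative by Lemma \ref{lem:split} and induction, since $|V_t|<n$ and each $\mu^t\subseteq\la$ lies in $\Hk$.

Suppose that $|\la|\ge n-1$. Then $\ell(\la)+\la_1\ge n-1$ by \eqref{eq:size}, so $\ell(\la)=k$ or $\la_1=n-k$. If $\la$ is a single row or column, then $\ell(\la)+\la_1=|\la|+1\ge n$, and both equalities hold. In all cases, therefore, part (b) or part (c) of Lemma \ref{lem:factor} gives $s_\la(\theta)=s_\mu(\theta)s_\nu(\theta)$ with $\mu,\nu\subsetneq\la$. Both factors are nonnegative by induction.
\end{proof}

\section{The explicit expansion for hooks}
\label{sec:hooks}

From now on we work in $\E_n^q$. The decomposition $f=\sum f_\pi$, the homomorphism $\rho$ and the maps $g\mapsto g^V$ are defined exactly as before. The last of these sends the quantum parameter between consecutive elements $v<v'$ of $V$ to $x_{vv'}^2$, which is $q_v$ if $v'=v+1$ and zero otherwise.

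\begin{lemma}\label{lem:q}
\begin{enumerate}
\item[(a)] If $f\in\Id$, then $\widehat f=0$.
\item[(b)] If $\pi$ has blocks $V_1,\dots,V_r$ and $f=\prod_t f_t(x_{V_t})$, then $(\widehat f\,)_\pi=\prod_t\big((\widehat{f_t})^\circ\big)^{V_t}$.
\item[(c)] Let $g,g'\in\E_n^q$ be homogeneous of degree $d$ and congruent modulo the $q_i$. If $d\le n-1$, then $g^\circ=(g')^\circ$. If $d\le n-2$, then $(q_lg)^\circ=(q_lg')^\circ$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $X_i$ commute with multiplication by $e=e_r(x_{[n]})$. So for any polynomial $h$ we have $h^q(X)e^q(X)1=h^q(X)e=eh$, that is, $(eh)^q=e^qh^q$. For $r\ge1$, Theorem \ref{thm:pieri} gives $e^q(\theta)=0$.

(b) Set $q_l=0$ whenever $l$ and $l+1$ lie in different blocks, as $\rho$ does. Then $D_{ij}=0$ unless the whole interval from $i$ to $j$ lies in one block. So the $X_i$ with $i\in V_t$ become the operators of Section \ref{sec:qback} for the variables $x_{V_t}$, with parameters specialized as in $g\mapsto g^{V_t}$. They treat the other variables as constants. Hence $\prod_tf_t^q(X_{V_t})1=f$, which shows that $f^q$ specializes to $\prod_t f_t^q(x_{V_t})$. Therefore $\rho(\widehat f\,)=\prod_t(\widehat{f_t})^{V_t}$, and we take $\pi$-components.

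(c) The difference $g-g'$ is a combination of monomials of degree $d$ with a repeated letter. In both cases the graphs that occur have at most $n-2$ distinct edges.
\end{proof}

Define
$$\tau=e_k(x_I)\,e_{n-k-1}(-x_J),\qquad T=(E_kH_{n-k-1})^\circ\ge0.$$
For $0<k<n$, let $\eta=(n-k,1^{k-1})$ be the largest hook that fits. We have $s_\eta=e_k(x_I)h_{n-k-1}(x_I)\equiv\tau$ modulo $\Id$. So parts (a) and (c) of Lemma \ref{lem:q} give
\begin{equation}\label{eq:eta}
\widehat{s_\eta}=\widehat\tau,\qquad (\widehat{s_\eta})^\circ=T.
\end{equation}

A \emph{splitting} of a commutation class $m$ of positive monomials is a factorization $m=uv$ into two classes, where $u$ has distinct first indices and $v$ has distinct second indices. Let $\F_d$ be the set of classes of degree $d$ that have a splitting and whose graph is a forest (in particular, without repeated edges). Let $\row(m)$ and $\col(m)$ be the numbers of distinct first and second indices in $m$.

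\begin{lemma}\label{lem:tree}
Let $0<k<n$. Each $m\in\F_{n-1}$ has exactly one splitting with $\deg u=k$, and it also has a splitting with $\deg u=k-1$. Consequently $T=\sum_{m\in\F_{n-1}}m$.
\end{lemma}

\begin{proof}
Given a splitting, direct the edges of $u$ from $I$ to $J$ and those of $v$ from $J$ to $I$. The graph is a tree with all outdegrees at most one, so all edges point toward a single root. The root determines the splitting. We have $\deg u=k$ if the root is in $J$, and $\deg u=k-1$ if it is in $I$.

If the root is $j\in J$, the last letter of $u$ containing $j$ commutes to the end of $u$ and can be handed to $v$. A symmetric move applies to a root in $I$, so both kinds of splitting exist. If there were two roots $j\ne j'$ in $J$, take $i\in I$ on the path between them. The first letter of $m$ containing $i$ would lead from $i$ toward both $j$ and $j'$, which is impossible.
\end{proof}

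\begin{theorem}\label{thm:hooks}
For the hook $\la=(b,1^{a-1})$ we have in $\E_n^q$
$$\widehat{s_\la}=\sum_{m\in\F_{a+b-1}}\binom{\row(m)+\col(m)-a-b}{\col(m)-b}\,m.$$
The same sum equals $s_\la(\theta)$ in $\E_n$.
\end{theorem}

\begin{proof}
Consider the generating function
$$F=\prod_{i\in I}\frac{1+zx_i}{1-yx_i}=1+(y+z)\sum_{a,b\ge1}y^{b-1}z^{a-1}s_{(b,1^{a-1})}.$$
A hook other than $\eta$ either does not fit or has fewer than $n-1$ boxes. Hence, by \eqref{eq:eta}, the connected part of $\widehat F$ is $(y+z)y^{n-k-1}z^{k-1}T$ if $0<k<n$. It is $1$ if $n=1$, and it is $0$ otherwise. Since $F$ factors over the blocks of any set partition, Lemmas \ref{lem:q}(b) and \ref{lem:tree} give
$$\widehat F=\sum_{d\ge0}\ \sum_{m\in\F_d}(y+z)^{r}\,y^{\col(m)-r}z^{\row(m)-r}\,m,$$
where $r=\row(m)+\col(m)-d$ is the number of components of the forest that contain an edge. Subtract $1$, divide by $y+z$, and take the coefficient of $y^{b-1}z^{a-1}$. The statement in $\E_n$ follows on setting all $q_i=0$.
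\end{proof}

\noindent{\bf Remark.} This is the expansion of \cite[Theorem 8]{MPP}. The classes there are required to have a splitting with $\deg u=a$. This holds whenever the coefficient is nonzero, because Lemma \ref{lem:tree}, applied to each component, gives every value of $\deg u$ from $\row(m)-r$ to $\row(m)$.

\section{The quantum nonnegativity conjecture for a hook plus a box}
\label{sec:box}

For given $n$ and $k$, only one shape in $\Hk$ has a connected part with a quantum correction, namely $\eta$ plus a box. We first prove the inequality that absorbs this correction.

The relations of $\E_n^q$ are homogeneous for the \emph{$S_n$-degree}, which assigns the transposition $(i\,j)$ to $x_{ij}$. Permutations are composed from right to left. Taking the component of a given $S_n$-degree preserves inequalities.

By a \emph{cycle} we mean a cyclic permutation $c$ of a nonempty subset of $[n]$, possibly a singleton, and we write $v\in c$ if $v$ is in that subset. Deleting $v$ from the cyclic order gives the cycle $c\setminus v$. Let $\eps_l=1$ for $l\in I$ and $\eps_l=-1$ for $l\in J$. For $v\in c$ define
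$$R_v(c)=\prod_{l=c^{-1}(v),\,c^{-2}(v),\,\dots,\,c(v)}\eps_l\,x_{lv},$$
where $l$ runs, from left to right, over the elements of $c$ other than $v$. This product has $S_n$-degree $c$. Put $R_v(c)=0$ for $v\notin c$, and
$$T(c)=\sum_{v\in J}R_v(c).$$

By Theorem \ref{thm:pieri} for $A=[n]\setminus\{v\}$, the sum of $R_v(c)$ over all $n$-cycles $c$ is congruent to $\prod_{l\ne v}\eps_l\theta_l$ modulo the $q_i$. Also
\begin{equation}\label{eq:tau}
\tau=\sum_{v\in J}\prod_{l\neq v}\eps_lx_l,
\end{equation}
and $\tau(\theta)\equiv E_kH_{n-k-1}$ modulo the $q_i$. So Lemma \ref{lem:q}(c) gives $T=\sum_cT(c)$, summed over all $n$-cycles. Thus $T(c)$ is the component of $T$ of $S_n$-degree $c$. Applying this to every subset of $[n]$, we obtain
\begin{equation}\label{eq:Tpos}
T(c)\ge0\qquad\text{for every cycle }c.
\end{equation}

\begin{lemma}\label{lem:pascal}
Suppose that $c(u)=w$, where one of $u,w$ is in $I$ and the other is in $J$. Let $\xi=\eps_ux_{uw}$ be the positive generator joining them. Then for all $v$,
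$$R_v(c)=R_v(c\setminus w)\,\xi+\xi\,R_v(c\setminus u).$$
Hence also $T(c)=T(c\setminus w)\,\xi+\xi\,T(c\setminus u)$.
\end{lemma}

\begin{proof}
If $v\notin c$, both sides vanish. If $v=u$, the last factor of $R_v(c)$ is $\xi$, and if $v=w$, the first factor is $\xi$; this is the claim in those cases. Otherwise $R_v(c)$ contains the adjacent factors $y_wy_u$, where $y_l=\eps_lx_{lv}$. The middle relation in \eqref{eq:rel} for $(u,w,v)$ reads $y_wy_u=y_u\xi+\xi y_w$, and $\xi$ commutes with all the other factors.
\end{proof}

Now let $0<k<n$. Theorem \ref{thm:pieri} for $A=[n]\setminus\{k,k+1\}$ gives
\begin{equation}\label{eq:Q}
Q:=(-1)^{n-k-1}E_{n-2}(\theta_A)=\sum_{(\alpha,\beta)}R_k(\alpha)R_{k+1}(\beta),
\end{equation}
summed over the ordered pairs of disjoint cycles that cover $[n]$. Multiplication by $(i\,j)$ cuts an $n$-cycle into a cycle through $i$ and a cycle through $j$, and conversely it joins two such cycles. So, with the same range of summation,
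\begin{equation}\label{eq:P}
TH_1=\sum_{(\alpha,\beta)}P(\alpha,\beta),\qquad\text{where}\quad P(\alpha,\beta)=\sum_{i\in\alpha\cap I,\ j\in\beta\cap J}T\big(\alpha\beta(i\,j)\big)\,x_{ij}.
\end{equation}
We use this definition of $P(\alpha,\beta)$ for any two disjoint cycles.

\begin{lemma}\label{lem:absorb}
For any two disjoint cycles $\alpha,\beta$ we have $P(\alpha,\beta)\ge q_kR_k(\alpha)R_{k+1}(\beta)$. Consequently $TH_1\ge q_kQ$.
\end{lemma}

\begin{proof}
The second claim follows from the first by \eqref{eq:Q} and \eqref{eq:P}. We prove the first by induction on the total length of $\alpha$ and $\beta$. If $k\notin\alpha$ or $k+1\notin\beta$, the right side is zero and \eqref{eq:Tpos} applies. So let $k\in\alpha$ and $k+1\in\beta$.

\emph{First case: $\alpha\subseteq I$ and $\beta\subseteq J$.} Using the map $g\mapsto g^V$ for $V=\alpha\cup\beta$, we may assume that the two cycles cover $[n]$. Sort the terms of $E_n(\theta_{[n]})=0$ according to whether they use the pair $\{k,k+1\}$. This gives $q_kQ=E_kH_{n-k}$. Splitting off the last letter of each monomial shows that $H_{n-k}\le H_{n-k-1}H_1$. Hence
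$$q_kQ\le E_kH_{n-k-1}H_1.$$
Take the components of $S_n$-degree $\alpha\beta$. On the left we get $q_kR_k(\alpha)R_{k+1}(\beta)$. For all $i\in I$ and $j\in J$ the permutation $c=\alpha\beta(i\,j)$ is an $n$-cycle. Monomials of this $S_n$-degree are connected, so the component of $E_kH_{n-k-1}$ of $S_n$-degree $c$ is $T(c)$. Thus on the right we get $P(\alpha,\beta)$.

\emph{Second case: $\alpha$ meets $J$.} Since $\alpha$ also meets $I$, there is $u\in\alpha\cap J$ with $w=\alpha(u)\in I$. In every term of $P(\alpha,\beta)$ we have $u\notin\{i,j\}$, so $c=\alpha\beta(i\,j)$ sends $u$ to $w$. By Lemma \ref{lem:pascal},
$$T(c)\,x_{ij}=T(c\setminus w)\,\xi\,x_{ij}+\xi\,T(c\setminus u)\,x_{ij}.$$
Here $c\setminus u=(u\,w)c=(\alpha\setminus u)\beta(i\,j)$, so the second terms add up to $\xi P(\alpha\setminus u,\beta)$. The first terms with $i=w$ are nonnegative by \eqref{eq:Tpos}, and we discard them. In the other first terms $\xi$ commutes with $x_{ij}$, and $c\setminus w=c\,(u\,w)=(\alpha\setminus w)\beta(i\,j)$. Therefore
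\begin{align*}
P(\alpha,\beta)&\ge P(\alpha\setminus w,\beta)\,\xi+\xi\,P(\alpha\setminus u,\beta)\\
&\ge q_k\big(R_k(\alpha\setminus w)\,\xi+\xi\,R_k(\alpha\setminus u)\big)R_{k+1}(\beta)\\
&=q_kR_k(\alpha)R_{k+1}(\beta).
\end{align*}
The second line uses induction and the fact that $\xi$ commutes with $R_{k+1}(\beta)$. The third is Lemma \ref{lem:pascal}.

\emph{Third case: $\beta$ meets $I$.} Choose $u\in\beta\cap I$ with $w=\beta(u)\in J$. Again $u\notin\{i,j\}$ in every term. Discarding the first terms with $j=w$ gives $P(\alpha,\beta)\ge P(\alpha,\beta\setminus w)\,\xi+\xi\,P(\alpha,\beta\setminus u)$, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
We use induction on $n$. By Lemmas \ref{lem:factor}(a) and \ref{lem:q}(a), we may assume that $\la$ fits. By \eqref{eq:LR}, Lemma \ref{lem:q}(b) and induction, $(\widehat{s_\la})_\pi\ge0$ whenever $\pi$ has more than one block. It remains to treat the connected part.

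By Theorem \ref{thm:main}, $\widehat{s_\la}$ is congruent modulo the $q_i$ to a sum of positive monomials of degree $|\la|$. If $|\la|\le n-1$, then Lemma \ref{lem:q}(c) finishes the proof.

Otherwise \eqref{eq:size} forces $\la$ to be $\eta$ plus the box $(2,2)$. No other shape obtained by adding a box to $\eta$ fits, so $s_\la\equiv s_\eta s_{(1)}\equiv\tau s_{(1)}$ modulo $\Id$. We have
$$X_1+\dots+X_k=s_{(1)}+\sum_{i\in I,\,j\in J}D_{ij}.$$
The operator $\partial_{(i\,j)}$ can be written with $\partial_i$ as its rightmost factor, and also with $\partial_{j-1}$ as its rightmost factor. Since $\tau$ is symmetric in $x_I$ and in $x_J$, it follows that $D_{ij}\tau=0$ unless $(i,j)=(k,k+1)$. Thus $(X_1+\dots+X_k)\tau=\tau s_{(1)}+q_k\partial_k\tau$, which means that $\tau^qs_{(1)}=(\tau s_{(1)})^q+q_k(\partial_k\tau)^q$. Evaluating at $\theta$ and using Lemma \ref{lem:q}(a), we get
$$\widehat{s_\la}=\widehat\tau\,H_1-q_k\,\widehat{\partial_k\tau}.$$

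A forest on $[n]$ with $n-1$ edges is connected, so $\widehat\tau=T$ by Theorem \ref{thm:hooks} and \eqref{eq:eta}. In \eqref{eq:tau} only the term $v=k+1$ survives $\partial_k$. Hence $\partial_k\tau=\prod_{l\ne k,k+1}\eps_lx_l$, and $\widehat{\partial_k\tau}\equiv Q$ modulo the $q_i$. All monomials of $TH_1$ and of $q_kQ$ are connected. Lemmas \ref{lem:q}(c) and \ref{lem:absorb} now give
$$(\widehat{s_\la})^\circ=TH_1-q_kQ\ge0.$$
This completes the induction.
\end{proof}

\section{Final remarks}

The induction in Section \ref{sec:main} is effective: it computes a nonnegative expansion for every $\la\in\Hk$. For $\la=(2,2)$ we do not claim that this is the particular expansion listed in \cite{MPP}. Lemmas \ref{lem:split} and \ref{lem:factor} hold for all shapes. They reduce the inequality $s_\la(\theta)\ge0$ in general to the connected parts with $\ell(\la)<k$, $\la_1<n-k$ and $n\le|\la|+1$. This leaves finitely many pairs $(n,k)$ for each shape, and none for the shapes in $\Hk$.

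The hook formula is also stated in \cite[Theorem 15]{MPP} for the algebra $\E_n^p$, in which all the squares $p_{ij}=x_{ij}^2$ are central parameters. With the definition of $\Sch_w^p$ given there, that extension does not hold. Indeed, the definition gives
$$\Sch^p_{4123}=x_1^3-p_{12}(2x_1+x_2)-p_{13}(x_1-x_2).$$
The values $x_{12}=4$, $x_{14}=3$, $x_{24}=12$ and $x_{13}=x_{23}=x_{34}=0$ define a homomorphism $\E_4^p\to\C$ that is nonnegative on all monomials in the $x_{ij}$ with $i<j$. It sends $\Sch^p_{4123}(\theta)$ to $7^3-16\cdot22=-9$. For this reason we have worked in $\E_n^q$, which is the algebra relevant to Gromov-Witten invariants.

\end{document}
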